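\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Soft edge universality for elliptic matrices]{Universality of the Soft Edge Crossover for Singular Values of Spiked Elliptic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic ensemble, largest singular value, edge universality, ribbon graphs, Tracy--Widom distribution}

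\begin{abstract}
An elliptic random matrix has independent pairs of entries $(x_{ij},x_{ji})$ with correlation $\tau$. For complex Gaussian entries and even size $N$, Liu and Wang found a new limit law for its largest singular value when $1-\tau$ is of order $N^{-1/3}$. We prove the limit theorem for real and complex matrices with general entries, for all $N$, over the whole range $\tau\in[-1,1]$, and with finitely many spikes. Our tail condition is necessary when the entries have a fixed law. The unspiked limits are given by an explicit sum over ribbon graphs. For the largest singular value they interpolate continuously between the Tracy--Widom distribution and its rescaled square. Real matrices have a second crossover near $\tau=-1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The elliptic Ginibre ensemble is the $N\times N$ matrix
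\begin{equation}\label{gin}
X=\sqrt{\tfrac{1+\tau}2}\,Y_1+\sqrt{\tfrac{1-\tau}2}\,Y_2,\qquad \tau\in[-1,1].
\end{equation}
In the complex case ($\beta=2$), $Y_1$ and $iY_2$ are independent GUE matrices. In the real case ($\beta=1$), $Y_1$ is a GOE matrix and $Y_2$ is an independent antisymmetric Gaussian matrix. All off-diagonal entries have variance one. As $\tau\to1$, the eigenvalues of $X$ undergo well-known transitions in the bulk \cite{FKS} and at the edge \cite{Be}.

The singular values were studied much later. For $\beta=2$, Kanazawa and Kieburg \cite{KK} showed that they form a Pfaffian point process. Liu and Wang \cite{LW} extended this to the spiked density proportional to
\begin{equation}\label{spk}
\exp\Big\{-\frac{\beta}{2(1-\tau^2)}\big(\Tr X^*X\Sigma-\tau\re\Tr X^2\big)\Big\},
\end{equation}
again with $\beta=2$. Their main limit theorem \cite[Theorem 1.5]{LW} assumes that $N$ is even and that $1-\tau=2^{2/3}N^{-1/3}\kappa$ with $0<\kappa<\infty$. It gives a Fredholm Pfaffian limit for the distribution function of the largest eigenvalue of $X^*X$. They asked for the real case and for universality \cite[Questions 1 and 2]{LW}. They also left open whether the limit is a probability distribution, and whether it becomes a squared Tracy--Widom distribution as $\kappa\to0$.

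For Wigner matrices, Lee and Yin \cite{LY} proved that edge universality holds exactly when $s^4\PP(|x_{12}|>s)\to0$. Ding and Yang \cite{DY} obtained the same criterion for sample covariance matrices. Edge local laws for quadratic polynomials in Wigner matrices, with coefficients independent of $N$, are due to Fronk, Kr\"uger and Nemish \cite{FKN}. Closest to the crossover is the work of Liu and Zou \cite{LZ1,LZ2}. It includes critical edge statistics for weakly coupled Wigner blocks with independent, symmetric, sub-Gaussian entries. The Hermitization of \eqref{gin} is also equivalent to two weakly coupled blocks, but these are multiples of $Y_1$ and $-Y_1$, so they are not independent.

In this paper we settle the four problems above at the soft edge.

\subsection{Main results}
Put $L=(2N)^{1/3}$. We let $\tau=\tau_N\in[-1,1]$ and assume that
\begin{equation}\label{kap}
\tfrac L2(1-|\tau|)\to\kappa\in[0,\infty],\qquad\text{and }\ \tau\to\varsigma\in\{\pm1\}\ \text{ if }\kappa<\infty .
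\end{equation}
Every sequence $\tau_N$ has such a subsequence, and $\kappa$ is normalized as in \cite{LW}.

\begin{defn}
A real ($\beta=1$) or complex ($\beta=2$) $N\times N$ matrix $X$ is \emph{elliptic} if the entries $x_{ii}$ and the pairs $(x_{ij},x_{ji})$, $i<j$, are independent and centered, the $|x_{ii}|^2$ are uniformly integrable, and for $i\ne j$
\[
\E|x_{ij}|^2=1,\quad \E x_{ij}x_{ji}=\tau,\qquad\text{and }\ \E x_{ij}^2=\E x_{ij}\overline{x_{ji}}=0\ \text{ if }\beta=2.
\]
The laws may depend on $i,j$ and $N$.
\end{defn}

Our tail condition on a family of entries $x$ is that, uniformly over the family,
\begin{equation}\label{T}\tag{T}
\sup_{0<s\le\sqrt N}s^4\,\PP(|x|>s)\le C,\qquad N\,\E\big[|x|^2;|x|>\eps\sqrt N\big]\to0\quad\text{for all }\eps>0 .
\end{equation}
For a law independent of $N$, this is equivalent to $s^4\PP(|x|>s)\to0$.

\begin{defn}
Take $k$ numbered oriented polygons, each with one marked corner, and glue all sides in pairs. For $\beta=2$ paired sides must run in opposite directions, while for $\beta=1$ both ways are allowed. The resulting ribbon graph $\mathfrak D$, which may be disconnected, is a \emph{cubic diagram} if the marked corners become vertices of degree one and all other vertices have degree three. Given edge lengths $\ell_e>0$, let $r_l$ be the perimeter of the $l$th polygon. For a possibly empty set $S$ of vertex-disjoint cycles in $\mathfrak D$, let $\ell(S)$ be its total length, and let $o(S)$ be the number of its cycles whose ribbon is a M\"obius band.
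\end{defn}

Our first result describes the limits. The Airy$_\beta$ process is the limit of the spectrum of $N^{1/6}(Y_1-2\sqrt N)$, and $F_\beta$ is the distribution function of its top point.

\begin{thm}\label{limit}
For $\beta\in\{1,2\}$, $\kappa\in[0,\infty]$ and $\varsigma=\pm1$, there is a point process $\Xi^\varsigma_{\beta,\kappa}=(\xi_1\ge\xi_2\ge\cdots)$ on $\mathbb R$, unique in law, such that for all $k$ and $t_1,\dots,t_k>0$
\begin{equation}\label{formula}
\E\prod_{l=1}^k\Big(\sum_je^{t_l\xi_j}-\frac{t_l^{-3/2}}{2\sqrt\pi}\Big)
=\sum_{\mathfrak D,S}\varsigma^{o(S)}\int e^{-2\kappa\ell(S)}\prod_{l=1}^k\frac{r_l\,e^{-r_l^2/4t_l}}{2\sqrt\pi\,t_l^{3/2}}\prod_ed\ell_e .
\end{equation}
For $\kappa=\infty$ only $S=\emptyset$ is kept. The process has infinitely many points, and the following hold.
\begin{enumerate}[(i)]
\item Its law is weakly continuous in $\kappa\in[0,\infty]$. For $\varsigma=+1$, different $\kappa$ give different laws.
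\item $\Xi^\varsigma_{\beta,\infty}$ is the Airy$_\beta$ process.
\item $2^{-2/3}\Xi^+_{\beta,0}$ is the union of two independent Airy$_\beta$ processes. In particular, $\PP(\xi_1\le x)=F_\beta(2^{-2/3}x)^2$ in this case.
\item $2^{-2/3}\Xi^-_{1,0}$ is the Airy$_2$ process with every point doubled.
\end{enumerate}
\end{thm}

\begin{thm}\label{univ}
Let $X$ be elliptic with off-diagonal entries satisfying \eqref{T}, and assume \eqref{kap}. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $X^*X$. Then, in the sense of finite-dimensional distributions,
\begin{equation}\label{conv}
\big(2^{-4/3}N^{-1/3}(\lambda_j-4N)\big)_{j\ge1}\longrightarrow\Xi^\varsigma_{\beta,\kappa}.
\end{equation}
\end{thm}

In particular, for $\tau\ge0$ the limit is the Airy$_\beta$ process if and only if $N^{1/3}(1-\tau)\to\infty$. The tail condition is sharp in the following sense.

\begin{cor}\label{sharp}
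Let $X$ be elliptic and assume \eqref{kap}.
\begin{enumerate}[(i)]
\item If all $|x_{ij}|$, $i\neq j$, have one law independent of $N$, then \eqref{conv} holds if and only if $s^4\PP(|x_{12}|>s)\to0$.
\item Let $0<\kappa<\infty$ and $\varsigma=+1$. Let $X$ have the form \eqref{gin} with independent Hermitian and anti-Hermitian Wigner matrices $Y_1,Y_2$, whose upper entries are copies of fixed variables $y_1,y_2$. Then \eqref{conv} holds if and only if
\[
s^4\,\PP(|y_1|>s)\to0\quad\text{and}\quad s^3\,\PP(|y_2|>s)\to0 .
\]
\end{enumerate}
\end{cor}

Next we add spikes. Fix $n$ and border $X$ by $n$ rows and columns:
\[
\widehat X=\begin{bmatrix}A&P\\ Q&X\end{bmatrix}.
\]
Here $X$, the $n\times n$ corner $A$ and the pairs $(P_{ki},Q_{ik})$ are independent, and all are real if $\beta=1$. The pairs are centered, satisfy \eqref{T}, and have
\[
\E|P_{ki}|^2=v_k,\qquad \E|Q_{ik}|^2=v_{n+k},\qquad \E P_{ki}Q_{ik}=\varrho_k .
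\]
If $\beta=2$, we also require $\E P_{ki}^2=\E Q_{ik}^2=\E P_{ki}\overline{Q_{ik}}=0$. We assume that all $v_k$ and $\varrho_k$ converge as $N\to\infty$.

\begin{thm}\label{spiked}
Let $X$ be as in Theorem \ref{univ}. Suppose that $A/\sqrt{2L}\to\Gamma$ in law and that
\[
\tfrac L2(2-v_k)\to\theta_k\in(-\infty,\infty],\qquad 1\le k\le 2n .
\]
Then the largest eigenvalues of $\widehat X^*\widehat X$, scaled as in \eqref{conv}, converge jointly in law to finite random variables. The limit law depends only on $\beta,\kappa,\varsigma,\theta$, on $\lim\varrho_k$ for those $k$ with $\theta_k+\theta_{n+k}<\infty$, and on the joint law of those $\Gamma_{kl}$ with $\theta_k+\theta_{n+l}<\infty$. If all $\theta_k=\infty$, it is $\Xi^\varsigma_{\beta,\kappa}$.
\end{thm}

The limit is given by \eqref{countlim} below. Zero columns are allowed, so the theorem also covers a bounded number of extra rows. For the model of \cite{LW} it gives the following.

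\begin{cor}\label{LWcor}
Let $\tau\in[0,1)$ satisfy \eqref{kap}. Let $\widehat X$, of size $N+n$, have density \eqref{spk} with $\Sigma=\diag(\sigma_1,\dots,\sigma_n,1,\dots,1)$, where
\[
\sigma_k=\frac{1+\tau^2}2+\frac{1-\tau^2}{2L}\big(p_k+o(1)\big)\quad(k\le n_0),\qquad \sigma_k\ge1\quad(n_0<k\le n).
\]
\begin{enumerate}[(i)]
\item If $0<\kappa<\infty$ and all $\pi_k:=p_k+\kappa>0$, the scaled largest eigenvalues of $\widehat X^*\widehat X$ converge to a probability law depending only on $\beta,\kappa,\pi$.
\item If $\kappa=\infty$, they have the same limit as for $\tau=0$, which is the critical spiked Wishart law of \cite{BBP,BV}.
\end{enumerate}
Both limits are unchanged if the entries outside the $n\times n$ corner are replaced by any others that have the same second moments and satisfy the hypotheses of Theorem \ref{spiked}.
\end{cor}

\begin{rem}
For $\beta=2$, uniqueness of limits identifies the law of the top point in (i) with the limit studied in \cite[Theorem 1.5]{LW}. Our proofs do not use the contour integrals of that paper. In particular, Theorem \ref{limit}(iii) answers \cite[Question 3]{LW} as a statement about the limit law. We do not claim that one may substitute $\kappa=0$ in those integrals.
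\end{rem}

In Sect.~\ref{secG} we construct the Gaussian limits by the moment method of Soshnikov \cite{So}. We reduce ribbon graphs to diagrams following Okounkov \cite{Ok} and Feldheim and Sodin \cite{FS}; see also \cite{LZ1}. Spikes are handled through a random meromorphic function, in the spirit of \cite{BGS}. Sect.~\ref{secL} proves a local law that is uniform in $\tau$, using the recursive moment estimates of \cite{LS,HKR}. Sect.~\ref{secU} proves Theorems \ref{univ} and \ref{spiked} by a version of the Green function comparison of \cite{EYY}. The endpoint laws and the tail conditions are treated in Sect.~\ref{secM}.

\medskip
{\bf Notation.} Set $\mathbf v=\diag(v_1,\dots,v_{2n})$ and
\[
H=\frac1{\sqrt N}\begin{bmatrix}0&X\\X^*&0\end{bmatrix},\qquad
B=\frac1{\sqrt N}\begin{bmatrix}0&Q\\P^*&0\end{bmatrix},\qquad G(z)=(z-H)^{-1},
\]
\[
W_N(\zeta)=\tfrac L2\big(B^*G(2+\zeta/L^2)B-\mathbf v\big).
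\]
Rows of $H$ and $B$ are indexed by $(i,a)$, where $i\le N$ and the \emph{color} $a\in\{1,2\}$ specifies the half. The eigenvalues of $H$ are $\pm s_j$ with $s_j=\sqrt{\lambda_j/N}$. Put $\xi_j^N=L^2(s_j-2)$. The $j$th variable in \eqref{conv} equals $\xi^N_j+(\xi_j^N)^2/4L^2$, so it suffices to study the $\xi_j^N$.

Let $\rho_{sc}$ be the semicircle law on $[-2,2]$ and $m(z)=\int(z-s)^{-1}d\rho_{sc}(s)$, so that $m+1/m=z$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-K})$ for every $K$. Finally, let $F(z)=\mathrm{const}+\int(z-s)^{-1}d\mu(s)$, with a Hermitian constant and a positive matrix measure $\mu$. The resolvent identity gives, for $\im z_0>0$,
\begin{equation}\label{herg}
\|F(z)-F(z_0)\|\le|z-z_0|\Big(1+\frac{|z-z_0|}{\operatorname{dist}(z,\operatorname{supp}\mu)}\Big)\frac{\|\im F(z_0)\|}{\im z_0}.
\end{equation}

\section{Diagram expansion for Gaussian matrices}\label{secG}

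In this section $X$ is the Gaussian matrix \eqref{gin}, the border is Gaussian, and \eqref{kap} holds.

\begin{prop}\label{gauss}
The families $(\xi_j^N)_{j\ge1}$ and $(W_N(\zeta))_{\im\zeta>0}$ converge jointly in finite-dimensional distributions. The limit $(\xi,W)$ depends only on $\beta,\kappa,\varsigma$ and the limits of $v_k,\varrho_k$. The $\xi_j$ are finite, tend to $-\infty$, and form the unique point process satisfying \eqref{formula}. Moreover, $W(x+i)/\sqrt x\to-\frac12\lim\mathbf v$ in probability as $x\to+\infty$.
\end{prop}

For $u\in\C^{2n}$ and an extra label $\circ$, define
\begin{align*}
Z_\circ(p)&=\Tr(H/2)^p,& \bar Z_\circ(p)&=2N\textstyle\int(s/2)^pd\rho_{sc},\\
Z_u(p)&=Nu^*B^*(H/2)^pBu,& \bar Z_u(p)&=Nu^*\mathbf vu\textstyle\int(s/2)^pd\rho_{sc},
\end{align*}
and put $\mathring Z=Z-\bar Z$. For labels $u_1,\dots,u_k$, consider the signed measure on $[0,\infty)^k$ given by
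\[
\mu_N=(2L^2)^{-k}\sum_{p_1,\dots,p_k\ge0}\E\Big[\prod_l\mathring Z_{u_l}(p_l)\Big]\,\delta_{(p_1,\dots,p_k)/2L^2}.
\]

\begin{lem}\label{mom}
The measures $\mu_N$ converge vaguely to a limit that depends only on the labels and on the parameters in Proposition \ref{gauss}. For $T>0$,
\begin{equation}\label{mass}
\limsup_N|\mu_N|\big(t_1+\dots+t_k\le T\big)\le C_k\sum_{d\ge1}(CT)^{d/2}d^{-(d-2k)/6},
\end{equation}
where $C$ is absolute. If all labels are $\circ$, one can take $C_k=k!$ and restrict the sum to $d\ge2k$. In that case the limit has the right side of \eqref{formula} as a continuous density.
\end{lem}

\begin{proof}
\textbf{Step 1: Gluings.}
Apply Wick's formula first to $B$. Each pairing joins the powers of $H$ into cycles. If $\beta=1$ a power may be reversed, which is harmless since $H^T=H$. We obtain a finite sum of products of traces $\Tr[C_1(H/2)^{p}C_2(H/2)^{p'}\cdots]$, in which each exponent $p_l$ occurs once. The $C_l$ are convergent $2\times2$ matrices acting on the color. A label $\circ$ gives a trace of its own with $C_l=1$.

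Draw each trace as a polygon with a side for each $H$ and a mark, placed in a corner, for each $C_l$. The marks cut the polygons into $k$ arcs of lengths $p_l\ge0$. The parts into which marks cut a corner count as separate corners. Colors of corners alternate along each arc, and a mark contributes an entry of $C_l$. For $a'\neq a$ and $b'\ne b$,
\[
N\,\E H_{(i,a),(j,a')}H_{(i',b),(j',b')}=\delta_{ij'}\delta_{ji'}\tau^{1_{a\ne b'}}+1_{\beta=1}\,\delta_{ii'}\delta_{jj'}\tau^{1_{a\ne b}} .
\]
Thus Wick's formula for $H$ is a sum over gluings. Call an edge \emph{bad} if the colors facing each other across it differ, and \emph{good} otherwise. A gluing has weight $2^{-\sum p_l}N^{-c}\tau^{\#\text{bad edges}}$, where $c$ is the number of edges minus the number of vertices.

Call a component \emph{trivial} if it is a tree carrying a single mark. The walk around a subtree has even length, so all its edges are good. Hence the trivial components formed by the $l$th arc add up to $\bar Z_{u_l}(p_l)$. By inclusion--exclusion, $\E\prod_l\mathring Z_{u_l}(p_l)$ is the sum over gluings without trivial components.

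\textbf{Step 2: Reduction to diagrams.}
Delete unmarked leaves repeatedly, and then erase the unmarked vertices of degree two. We call the result a diagram. If it has $E$ edges and $V$ vertices, then $c=E-V$. The deleted edges are good, and colors still alternate after their deletion. So each edge $e$ of the diagram comes from a path of $\ell_e\ge1$ edges which are all good or all bad.

The colors of the $2E+k$ corners of the diagram determine which edges are bad, and also the parity of every $\ell_e$. Conversely, a colored gluing is specified uniquely by the colored diagram, lengths $\ell_e$ of these parities, and an arbitrary rooted plane tree in each corner of the subdivided diagram.

Put $d=3c+2k$. If $V_1$ vertices are marked and $V_0$ of them are isolated, then $2E\ge3(V-V_1)+V_1-V_0$. An isolated vertex carries at least two marks, so
\[
E\le3c+2V_1+V_0\le d .
\]
Here $E=d$ exactly when every mark sits alone at a leaf and all other vertices have degree three. A component with one mark has $c\ge0$, and every component has $c\geq-1$. Hence $d\ge k/2$, and $d\ge2k$ if all labels are $\circ$.

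\textbf{Step 3: One diagram.}
Fix a colored diagram and factor out the entries of the $C_l$. Its contribution to $\mu_N$ has the constant sign $(\operatorname{sgn}\tau)^{\sum_{e\text{ bad}}\ell_e}$. Let $\zeta_l>0$, $z_l=2e^{\zeta_l/2L^2}$ and $m_l=m(z_l)$. Plane trees with weight $z^{-2}$ per edge have generating function $zm(z)$. The Laplace transform at $(\zeta_l)$ of the absolute value of the contribution is therefore
\begin{equation}\label{lap}
2^cL^{-d}\prod_l\frac{z_lm_l}2\;\prod_e\sum_{\ell_e}(\tau_em_{e'}m_{e''})^{\ell_e}.
\end{equation}
Here $e',e''$ are the arcs on the two sides of $e$, and $\ell_e$ runs over one parity class. We write $(\tau_e,\kappa_e)=(|\tau|,\kappa)$ for bad edges and $(1,0)$ for good ones. Since $m_l=1-\sqrt{\zeta_l}/L+O(L^{-2})$, the expression \eqref{lap} tends to $0$ if $E<d$. If $E=d$, it tends to
\begin{equation}\label{laplim}
2^{-V}\prod_e\big(\sqrt{\zeta_{e'}}+\sqrt{\zeta_{e''}}+2\kappa_e\big)^{-1}.
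\end{equation}
By the continuity theorem for Laplace transforms, each contribution converges vaguely.

If the diagram charges $\{\sum t_l\le T\}$, then $E\le TL^2$, so $\zeta:=d/T\le4L^2$ for large $N$. Take all $\zeta_l=\zeta$. Then $z_lm_l\le2$, and each sum in \eqref{lap} is at most $CL/\sqrt\zeta$, a quantity that we may take to be at least $1$. As $c\le E\le d$, the mass of this set is at most $e^{d}2^d(C/\sqrt\zeta)^d\le(C'T/d)^{d/2}$.

\textbf{Step 4: Summation.}
We count the diagrams with given $d$. In each component choose a spanning tree, orient the vertices coherently along it, and walk around it. Record each outward step, backward step, non-tree half-edge, mark and end of a component. This gives a word of length at most $2E+2k$ in five letters.

The colored diagram is determined by this word, the labels and directions of the marks, the colors, and the pairing and twists of the non-tree half-edges. There are $b\le\min(d,c+k)$ non-tree edges, so the last data take at most $(4b)^b$ values. Since $k\le2d$, there are at most $C^dk!\,d^{c+k}$ colored diagrams. Now $c+k-d/2=-(d-2k)/6$, which proves \eqref{mass}. Dominated convergence then gives the convergence of $\mu_N$.

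\textbf{Step 5: Explicit form.}
Let all labels be $\circ$. Only cubic diagrams survive. Their leaf edges are good, and zero or two bad half-edges meet at each other vertex. So the bad edges form a set $S$ of disjoint cycles. Each $S$ arises from exactly $2^V$ colorings, two per vertex, which cancels the factor $2^{-V}$ in \eqref{laplim}.

Along a cycle of $S$, the two sides of the ribbon have opposite colors, and these switch across $e$ exactly when $\ell_e$ is odd. The total length of the cycle is thus odd exactly when its ribbon is a M\"obius band. This gives the sign $\varsigma^{o(S)}$. The product in \eqref{laplim} equals $\int e^{-2\kappa\ell(S)}\prod_le^{-r_l\sqrt{\zeta_l}}\prod_ed\ell_e$. Also, $e^{-r\sqrt\zeta}$ is the Laplace transform of $h(t,r)=re^{-r^2/4t}/(2\sqrt\pi t^{3/2})$. This identifies the density.

Finally, $h(t,r)\le3h(t',r)$ for $t\le t'\le2t$. Each term of \eqref{formula} is therefore locally bounded by a constant times its mass in a fixed box. By Step 4, the series converges absolutely and locally uniformly.
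\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
\textbf{Step 1: Tightness.}
Let $\psi_j^\pm$ be orthonormal eigenvectors of $H$ for $\pm s_j$, differing only in the sign of the second half. Put $w_j^\pm=\sqrt NB^*\psi_j^\pm$, so that $\|w_j^+\|=\|w_j^-\|$. Given $H$, the family $(w_j^+)$ is Gaussian with covariance of bounded norm. Define
\[
\nu^N_\circ=\sum_j\delta_{\xi_j^N},\qquad\nu^N_u=\sum_j|u^*w_j^+|^2\delta_{\xi^N_j},\qquad M_N(t)=\sum_j(1+\|w_j^+\|^2)(s_j/2)^{2L^2t}.
\]
Average the inequality $x^q\le x^p+x^{p'}$ over even $p\in[q/2,q]$ and $p'\in[q,2q]$, with $q=2L^2t$. By \eqref{mass} and $\bar Z_\circ(p)\le CNp^{-3/2}$, every moment of $M_N(t)$ is bounded for each $t>0$. In particular, the measures are vaguely tight and $\xi_1^N$ is bounded above in probability.

For smooth $\varphi$ supported in $[t_1,t_2]\subset(0,\infty)$, write
\[
Z_u[\varphi]=\frac1{2L^2}\sum_p\varphi\Big(\frac p{2L^2}\Big)Z_u(p),\qquad\widehat\varphi(x)=\int\varphi(t)e^{tx}dt .
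\]
The functions $(2L^2)^{-1}\sum_p(\pm1)^p\varphi(p/2L^2)(1+x/2L^2)^p$ tend locally uniformly to $\widehat\varphi$ and $0$, respectively. Eigenvalues with $|\xi_j^N|>K$ contribute at most $\eps_K(M_N(t_1/2)+M_N(2t_2))$ to $Z_u[\varphi]$, where $\eps_K\to0$ as $K\to\infty$. Hence, along any subsequence on which the measures converge in law, $Z_u[\varphi]\to\int\widehat\varphi\,d\nu_u$ jointly in law and with all moments.

By Stirling's formula, $\bar Z_\circ[\varphi]\to\int\varphi(t)t^{-3/2}dt/(2\sqrt\pi)$. Lemma \ref{mom} thus determines the Laplace transforms on $(0,\infty)^k$ of the moment measures $\E[\nu_{u_1}\otimes\dots\otimes\nu_{u_k}]$, and hence these measures. It also gives \eqref{formula}.

\textbf{Step 2: Uniqueness.}
Let $k$ be even and $1_{[1/3k,1/2k]}\le\varphi\le1_{[1/4k,1/k]}$. By \eqref{mass} with $T=1$, we have $\limsup\E\mathring Z_\circ[\varphi]^k\le C^kk!$. For large $N$ we also have $\bar Z_\circ[\varphi]\le C\sqrt k$ and $\nu_\circ^N[-a,\infty)\le C_ak\,Z_\circ[\varphi]$. Therefore
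\[
\limsup_N\E\,\nu^N_\circ[-a,\infty)^k\le(C_ak^2)^k .
\]
The same bound holds for $\nu_u^N$, because a $\chi^2$ variable with $r$ degrees of freedom has $k$th moment at most $(r+2k)^k$.

Carleman's criterion says that a law on $[0,\infty)$ with moments $a_k$ is determined by them if $\sum a_k^{-1/2k}=\infty$. It applies to $\sum_l\int f_l\,d\nu_{u_l}$ for continuous, compactly supported $f_l\ge0$. So the limit is unique, and \eqref{formula} characterizes $\nu_\circ$.

Next fix a nonzero $\varphi\ge0$. As $T\to0$, the variable $\int\varphi(t/T)\sum_je^{t\xi_j}dt$ is a positive multiple of $T^{-1/2}$ plus a term whose second moment tends to zero, by \eqref{mass}. Hence $\nu_\circ$ has infinitely many points almost surely, and the ordered points converge.

\textbf{Step 3: The function $W$.}
Let $z=2+\zeta/L^2$, $T\le1$ and $p_0=2\lfloor TL^2\rfloor$. Expanding $G$ and $m$ to order $p_0$ gives
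\begin{align*}
u^*W_N(\zeta)u={}&\frac1{2L^2}\sum_{p<p_0}(2/z)^{p+1}\mathring Z_u(p)+\frac L2u^*B^*(H/z)^{p_0}GBu\\
&+\frac L2u^*\mathbf vu\Big(m(z)-1-\int\frac{(s/z)^{p_0}}{z-s}d\rho_{sc}(s)\Big).
\end{align*}
By \eqref{mass} with $k=2$, the first term has second moment at most $C_\zeta\sqrt T$ for large $N$, with $C_\zeta$ bounded on $\re\zeta\ge0$. Put $f(y)=e^{T(y-\zeta)}/(\zeta-y)$. As in Step 1, the second term converges to $\int f\,d\nu_u$, jointly with the measures. The third is deterministic and tends to
\[
-\tfrac12u^*(\lim\mathbf v)u\,\Big(\sqrt\zeta+\frac1\pi\int_{-\infty}^0f(y)\sqrt{-y}\,dy\Big).
\]
Letting $T\to0$ shows that the joint laws form a Cauchy sequence in the Prokhorov metric. Polarization in $u$ gives the asserted convergence. For the last claim, take $T=1$ and $\zeta=x+i$. All terms except the one with $\sqrt\zeta$ stay bounded in probability as $x\to\infty$.
\end{proof}

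\section{Local law at the soft edge}\label{secL}

Fix $\delta=\delta_N\to0$ with $\delta\ge1/\log N$, and write $h_{ij}=x_{ij}/\sqrt N$. We call $H$ \emph{admissible} if the diagonal entries and the pairs are independent and centered, all $|h_{ij}|\le\delta$, the second moments of each pair are within $CN^{-2}$ of the Gaussian ones, and
\begin{equation}\label{adm}
\E|h_{ii}|^2\le\frac CN,\qquad\E|h_{ij}|^3\le\frac C{N^{3/2}},\qquad\E|h_{ij}|^4\le\frac{C\log N}{N^2}\quad(i\ne j).
\end{equation}
All estimates below are uniform over admissible $H$ and $\tau\in[-1,1]$.

From now on $H_{ij}$ and $G_{ij}$ denote the $2\times2$ blocks indexed by colors, and $\eta=\im z$. Put
\[
g=\frac1N\sum_iG_{ii},\qquad\Lambda=\|g-m\|,\qquad q_i^2=\frac1N\sum_k\|G_{ki}\|_{HS}^2,\qquad\bar q^2=\frac1N\sum_iq_i^2 .
\]
Ward's identity gives $q_i^2=|\im\Tr G_{ii}|/(N\eta)$, and the same value for the sum along the $i$th row.

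\begin{prop}\label{local}
For every small $\eps>0$, w.o.p. $\|H\|\le2+N^{-2/3+\eps}$ and
\[
\max_{i,j}\|G_{ij}-\delta_{ij}\|\le C\sqrt\delta,\qquad\|g-1\|+\max_iq_i\le N^{-1/3+C\eps}
\]
for all $z$ with $|z-2|\le N^{-2/3+\eps}$ and $\eta\ge N^{-2/3-\eps}$.
\end{prop}

We collect some tools. For a deterministic $2\times2$ matrix $R$ and $i\ne j$,
\[
N\,\E H_{ij}RH_{ji}=\mathcal S[R]+O(\|R\|/N),\qquad\mathcal S[R]=\begin{bmatrix}R_{22}&\tau R_{21}\\ \tau R_{12}&R_{11}\end{bmatrix}.
\]
The map $\mathcal S$ is a contraction. The identity and the Pauli matrices are its eigenvectors, with eigenvalues $1,\tau,-\tau,-1$.

Fix $i$. A prime on $G,g,q$ refers to the minor without the $i$th block row and column, with $G'$ extended by zero. Let $e_i$ be the $2N\times2$ coordinate matrix of the $i$th block. Put $\mathbf p=e_i+G'He_i$ and $\tilde{\mathbf p}=e_i^*+e_i^*HG'$. Schur's formula reads
\begin{equation}\label{schur}
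G=G'+\mathbf p\,G_{ii}\tilde{\mathbf p},\qquad G_{ii}^{-1}=z-H_{ii}-\sum_{k,l}H_{ik}G'_{kl}H_{li}.
\end{equation}
As $G-G'$ has rank at most two, $\|g-g'\|\le C/(N\eta)$.

Changing one pair or one diagonal entry adds $UVU^*$ to $H$, where $U=[e_i\ e_j]$ or $U=e_i$, and $\|V\|\le2\delta$. The new resolvent is
\begin{equation}\label{pert}
G+GU(1-VU^*GU)^{-1}VU^*G .
\end{equation}

We also use an inequality of Pinelis \cite[Theorem 3.4]{Pi}. If a martingale in a Hilbert space starts at zero, has increments bounded by $a$, and has total conditional variance at most $b^2$, then its norm exceeds $t$ with probability at most $2(eb^2/ta)^{t/a}$. Applying this with $a$ replaced by $\max(a,N^{-\gamma/2}b)$, we find that for each fixed $\gamma>0$ the norm is w.o.p. at most
\begin{equation}\label{pin}
\delta^{-1/2}a+N^\gamma b .
\end{equation}

\begin{lem}\label{entry}
Let $\mathbf D=\{1\le\re z\le10,\ N^{-3/4}\le\eta\le10\}$ and let $\gamma>0$ be small. The following holds w.o.p. If $z$ is joined to the line $\eta=10$ by a path in $\mathbf D$ on which $\Lambda\le\sqrt\delta$, then at $z$
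\[
\Lambda_*:=\max_{i,j}\|G_{ij}-m\delta_{ij}\|\le C\sqrt\delta,\qquad\max_iq_i\le CN^\gamma\bar q .
\]
\end{lem}

\begin{proof}
Fix $i$ and $z\in\mathbf D$. Condition on the minor, and suppose that the blocks of $G'$ are bounded by a constant. Then $q_k'\le CN^{-1/8}$. We apply \eqref{pin} to the independent blocks $H_{ik}$.

The sums $\sum_kH_{ik}G'_{kl}$ and $J_l=\sum_{k<l}H_{ik}G'_{kl}$ have $a\le C\delta$ and $b\le CN^{-1/8}$, so they are $O(\sqrt\delta)$. The vector $N^{-1/2}(J_l)_l$ has $a\le C\delta N^{-1/8}$ and $b\le CN^{-1/8}$, so its norm is at most $N^{-1/9}$. Stop the martingale $\sum_lJ_lH_{li}$ before $\|J_l\|$ exceeds $1$ or $N^{-1}\sum_{k\le l}\|J_k\|^2$ exceeds $N^{-2/9}$. It then has $a\le C\delta$ and $b\le CN^{-1/9}$, so it is $O(\sqrt\delta)$ as well. The terms $k>l$ in \eqref{schur} are treated in the same way. After centering, the terms $k=l$ have $a\le C\delta^2$ and $b^2\le CN^{-1}\log N$. Therefore, w.o.p.,
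\[
G_{ii}^{-1}=z-\mathcal S[g]+O(\sqrt\delta),\qquad\|G_{ij}\|\le C\sqrt\delta\,\|G_{ii}\|\quad(j\ne i).
\]
A union bound over a fine net makes these implications uniform in $i$ and $z$. Since $|m|\asymp1$, they give $\Lambda_*\le C\sqrt\delta$ wherever $\Lambda\le\sqrt\delta$ and the minors have bounded blocks. The blocks are bounded when $\eta=10$, and by \eqref{schur} also when $\Lambda_*\le|m|/2$. Continuity along the path proves the first claim.

For the second claim, \eqref{pin} gives
\[
N^{-1/2}\|G'He_i\|_{HS}\le C\sqrt\delta\max_kq'_k+CN^\gamma\bar q'.
\]
By \eqref{schur}, $q_k'\le q_k+C\|G_{ik}\|q_i$, and so $\bar q'\le\bar q+Cq_i^2$. Now $Ge_i=\mathbf pG_{ii}$, $q_i\le CN^{-1/8}$ and $N^{-1/2}\le C\bar q$. Hence $q_i\le CN^\gamma\bar q+o(1)\max_kq_k$, which suffices.
\end{proof}

Next let $2\le\re z\le10$ and $N^{-2/3}\le\eta\le10$. Put $r=|z-2|^{1/2}$, $\rho=|\im m|$ and $\Psi^2=\rho/(N\eta)$. The formula for $m$ gives $\rho\asymp\eta/r$, and so
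\begin{equation}\label{scales}
\Psi^2\asymp\frac1{Nr},\qquad N^{-1/2}\le C\Psi,\qquad\Psi+\rho\le Cr\le C'|1-sm^2|\quad(-1\le s\le1).
\end{equation}
For the last inequality, use $|1-sm^2|\ge\frac12\min_\pm|1\pm m^2|$, together with $1+m^2=zm$ and $1-m^2=m\sqrt{z^2-4}$. With $\Delta=g-m$, define
\begin{equation}\label{D}
D=zg-1-\mathcal S[g]g=m^{-1}(1-m^2\mathcal S)[\Delta]-\mathcal S[\Delta]\Delta .
\end{equation}
In the rest of this section, $\lesssim$ denotes an inequality up to a factor $N^{C\gamma}$ with $C$ absolute.

\begin{lem}\label{error}
Fix such a $z$. Suppose that w.o.p.
\begin{equation}\label{hyp}
\max_{i,j}\|G_{ij}\|\lesssim1,\qquad\max_iq_i\lesssim\Psi,\qquad\Lambda\lesssim r,
\end{equation}
both for $H$ and for all matrices obtained by changing one pair or one diagonal entry within $|h_{ij}|\le\delta$. Let $\sigma$ be the identity or a Pauli matrix, with $\mathcal S[\sigma]=s\sigma$, and let $\alpha=|1-sm^2|$. Then $D_\sigma=\Tr\sigma D$ satisfies $|D_\sigma|\lesssim\phi:=(\alpha\Psi^3)^{1/2}$ w.o.p.
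\end{lem}

\begin{proof}
All quantities are polynomially bounded in $N$, so the exceptional event is negligible. Let $y$ be the real coordinates of one pair or diagonal entry, and let $\partial$ denote derivatives in $y$. For $1\le l\le3$, the Cauchy--Schwarz inequality gives $\|\partial^lg\|\lesssim\Psi^2$. By \eqref{D} and \eqref{scales}, it follows that $|\partial^lD_\sigma|\lesssim\alpha\Psi^2$. Note also that $\Psi^2\le C\phi$.

Put $f=D_\sigma^{p-1}\overline{D}{}_\sigma^{p}$ and $\Phi=N^{C\gamma}\phi$ with $C$ large. Uniformly over changes of $y$, with $D_\sigma$ on the right evaluated at $H$,
\begin{equation}\label{fder}
|f|\le(|D_\sigma|+\Phi)^{2p-1},\qquad|\partial^lf|\lesssim C_p\,\alpha\Psi^2(|D_\sigma|+\Phi)^{2p-2}.
\end{equation}
Taylor's formula gives, for a smooth function $F$ of a pair,
\[
\E y_aF=\sum_b\E[y_ay_b]\,\E\partial_bF+\frac12\sum_{b,c}\E[y_ay_by_c]\,\E\partial_b\partial_cF+O\big(\E|y|^4\sup|\partial^3F|\big).
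\]
Apply this to the terms $i\neq j$ in
\[
\E\big[f\Tr\sigma(zg-1)\big]=\frac1N\sum_{i,j}\E\big[f\Tr\sigma H_{ij}G_{ji}\big].
\]
For $i=j$, use $|\E y_aF|\le C\,\E|y|^2\sup|\partial F|$ instead.

First consider the terms in which $f$ is not differentiated. The second moments give $\Tr\sigma\mathcal S[g]g$, up to an error $\lesssim N^{-2}\sum\|G_{ji}\|^2+N^{-1}\lesssim\Psi^2$. Each term of $\partial^2G_{ji}$ contains a block $G_{ij}$ or $G_{ji}$, so the third moments give $\lesssim N^{-1/2}\Psi$. The remainders and the diagonal terms give $\lesssim N^{-1}$. All these errors are $\lesssim\phi$, and they multiply the first bound in \eqref{fder}.

When $f$ is differentiated, the coefficient is $\lesssim N^{-2}\sum\|G_{ji}\|\lesssim\Psi$ for the second moments, and $\lesssim N^{-1/2}\le C\Psi$ for all other terms. It multiplies the second bound in \eqref{fder}, and $\Psi\cdot\alpha\Psi^2=\phi^2$. Altogether,
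\[
\E|D_\sigma|^{2p}\le C_p\,\Phi\,\E(|D_\sigma|+\Phi)^{2p-1}.
\]
By H\"older's inequality, $\E|D_\sigma|^{2p}\le C_p'\Phi^{2p}$ for every $p$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\textbf{Step 1: Induction on scales.}
Let $\gamma$ be a small multiple of $\eps$, and put $\eta_l=\max(N^{-(5+l)\gamma},N^{-2/3+\eps})$. We show that w.o.p.
\begin{equation}\label{ind}
\Lambda\le N^{-\eps}\rho\quad\text{on }\ \mathbf D_l=\{2\le\re z\le10,\ \eta_l\le\eta\le10\}.
\end{equation}
Only boundedly many values of $l$ are needed.

Suppose first that the hypothesis of Lemma \ref{error} holds on $\mathbf D_l$. We have
\[
\Psi^{3/2}r^{-1/2}\le C(N^{2/3}\eta)^{-9/8}\rho .
\]
So the lemma, \eqref{D} and a net argument give $\Lambda\le\frac12N^{-\eps}\rho+C\Lambda^2/\rho$ on $\mathbf D_l$. At $\eta=10$ we have $|m|\le1/10$ and $\Lambda\le1/5$, so \eqref{D} gives $\Lambda\le\|D\|\lesssim N^{-3/4}$. Continuity in $\eta$ now yields \eqref{ind}.

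The hypothesis holds on $\mathbf D_0$ because $\|G\|\le1/\eta$. Assume \eqref{ind} on $\mathbf D_l$. For $\eta_{l+1}\le\eta\le\eta_l$, apply \eqref{herg} to $g$ and $m$ to get
\[
\Lambda(z)\le CN^\gamma\rho(\re z+i\eta_l)\le C\min\big(N^{2\gamma}\rho(z),\,N^{-3\gamma/2}\big).
\]
Lemma \ref{entry} and Ward's identity then give \eqref{hyp} for $H$ on $\mathbf D_{l+1}$, with the blocks of $G$ bounded by a constant. By \eqref{pert}, the bounds \eqref{hyp} hold for the modified matrices too. This closes the induction.

\textbf{Step 2: Completion.}
Apply \eqref{herg} with $z_0=2+iN^{-2/3+\eps}$. It gives $\|g-1\|+\Lambda\le N^{-1/3+3\eps}$ on the convex window in the proposition. Lemma \ref{entry} gives the remaining resolvent bounds.

An eigenvalue $s\in[2+N^{-2/3+5\eps},10]$ would force $|\im\Tr g|\ge N^{-1/3-\eps}$ at $z=s+iN^{-2/3+\eps}$. But there \eqref{ind} gives $|\im\Tr g|\le C\rho\le CN^{-1/3-3\eps/2}$. So w.o.p. this interval contains no eigenvalue.

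For the Gaussian matrix, $\|H\|\le5$ w.o.p., and its truncation is admissible. Pass from it to the given $H$ by replacing one pair or diagonal entry at a time. All $O(N^2)$ intermediate matrices are admissible, and each step changes the norm by at most $2\delta$. The norm therefore never crosses the empty interval. Replacing $\eps$ by $\eps/5$ proves the norm bound.
\end{proof}

\section{Soft edge limits}\label{secU}

\subsection{Truncation}
By \eqref{T} and uniform integrability, we can let $\delta\to0$ so slowly that $\E[|x|^2;|x|>\delta\sqrt N/2]$ is at most $\delta^3/N$ for off-diagonal entries of $X$, and at most $\delta^3$ for diagonal ones. Replace a pair or a diagonal entry of $X$ by zero if one of its moduli exceeds $\delta\sqrt N/2$. Do the same for the border pairs at the level $N^{1/4}\log N$. With probability $1-o(1)$ nothing changes.

Now subtract the means. This changes $X/\sqrt N$ by $O(N^{-1})$ in norm and $B$ by $O(N^{-3/4})$, which is negligible on the scale $L^{-2}$. Integrating the tails in \eqref{T} shows that $H$ is then admissible. The block rows $B_i$ of $B$ are independent and centered. Their entries are at most $2N^{-1/4}\log N$, obey the last two bounds in \eqref{adm}, and have second moments within $CN^{-3/2}$ of the Gaussian ones.

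We work with these matrices from now on. Gaussian matrices are w.o.p. unchanged by the procedure.

\subsection{Comparison with the Gaussian case}
Theorem \ref{univ} is contained in the next statement.

\begin{prop}\label{compare}
For the truncated matrices, $(\xi_j^N)_j$ and $(W_N(\zeta))_{\im\zeta>0}$ have the joint limit given in Proposition \ref{gauss}.
\end{prop}

\begin{proof}
Fix a small $\eps>0$. In this proof, $\lesssim$ allows a factor $N^{C\eps}$.

\textbf{Step 1: Smoothing.}
Put $z_x=2+(x+iN^{-4\eps})/L^2$ and $x_*=N^\eps$. Define
\[
\mathcal N(x)=-\frac1\pi\im\int_{z_x}^{z_{x_*}}\Tr G(z)\,dz=\frac1\pi\sum_\xi\int_x^{x_*}\frac{N^{-4\eps}\,dy}{(y-\xi)^2+N^{-8\eps}},
\]
where $\xi$ runs over all eigenvalues of $L^2(H-2)$. By Proposition \ref{local}, w.o.p. $\xi^N_1\le x_*/2$ and $\sum_\xi(1+\xi^2)^{-1}\le N^\eps$. Fix $x$ and $a>0$. A term with $|\xi-x|\geq a$ differs from $1_{\xi>x}$ by at most $CN^{-2\eps}/(1+\xi^2)$. Hence, w.o.p.,
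\[
\#\{j:\xi_j^N>x+a\}-o(1)\le\mathcal N(x)\le\#\{j:\xi_j^N>x-a\}+o(1).
\]
Let $\mathcal O$ be a real vector made of finitely many $\mathcal N(x_l)$ and of the entries of finitely many $W_N(\zeta_l)$. It now suffices to show that $\E F(\mathcal O)$ is within $o(1)$ of its Gaussian value whenever $F$ and its first four derivatives are bounded.

\textbf{Step 2: Expansion in one pair.}
We replace the pairs of $H$ by Gaussian ones, one at a time. Fix $i\ne j$ and write the current matrix as $H^0+UVU^*$, where $U=[e_i\ e_j]$ and $H^0_{ij}=0$. The $4\times4$ matrix $V$ has zero diagonal blocks and is independent of $(H^0,B)$. Let $R=(z-H^0)^{-1}$. By \eqref{pert}, $R$ obeys the resolvent bounds of Proposition \ref{local}. Put
\[
K=U^*RU-1,\qquad\omega=\sum_z\big(\|K\|+L\|U^*RB\|^2+L\|B^*RU\|^2\big),
\]
where the sum is over the points $z_{x_l}$, $z_{x_*}$ and $2+\zeta_l/L^2$. We claim that
\begin{equation}\label{omega}
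\omega=o(1)\ \text{ w.o.p.},\qquad\E\omega^2\lesssim N^{-2/3}.
\end{equation}
Given $H^0$, the matrix $U^*RB$ is a sum of independent centered terms of size $\lesssim N^{-1/4}$ and total variance $\lesssim N^{-2/3}$. By \eqref{pin} it is w.o.p. $\lesssim N^{-1/4}$. Its fourth moment is $\lesssim N^{-4/3}+N^{-2}N^{1/3}\lesssim N^{-4/3}$. The same holds for $B^*RU$.

To bound $K$, apply \eqref{schur} to $R$ and condition on the minor. The block $R_{ii}^{-1}R_{ij}$ has second moment at most $Cq_j'^2\lesssim N^{-2/3}$. The block $R_{ii}^{-1}$ has mean $z-\mathcal S[g']+O(N^{-1})$, which differs from $1$ by $\lesssim N^{-1/3}$. Its variance is at most $C(\bar q'^2+N^{-1}\log N)\lesssim N^{-2/3}$. This proves \eqref{omega}. Exceptional events are again negligible.

Let $\mathcal T=(1-V)^{-1}V$. Then
\begin{gather*}
\det(z-H)=\det(z-H^0)\det(1-V)\det(1-\mathcal TK),\\
G=R+RU(1-\mathcal TK)^{-1}\mathcal TU^*R .
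\end{gather*}
The factor $\det(1-V)$ does not depend on $z$, and $K=o(1)$ along the path of integration. So $\mathcal N(x)$ changes by $-\frac1\pi\im\log\det(1-\mathcal TK)\big|_{z_x}^{z_{x_*}}$, with the principal branch. Writing $\mathcal O^0$ for the value of $\mathcal O$ at $V=0$, we obtain
\begin{equation}\label{taylor}
F(\mathcal O)=F(\mathcal O^0)+\nabla F(\mathcal O^0)\cdot\mathcal L(\mathcal T)+\mathcal R(V).
\end{equation}
Here $\mathcal L$ is real-linear with norm $O(\omega)$, and is built from $\Tr\mathcal TK$ and $LB^*RU\mathcal TU^*RB$. The derivatives of $\mathcal R$ up to order four are $O(\omega^2)$.

Expand \eqref{taylor} to third order in $V$, and compare the two laws of $V$. The first-order terms have mean zero. The second-order terms and the remainders differ in expectation by at most $CN^{-2}\log N\,\E\omega\lesssim N^{-7/3}$.

\textbf{Step 3: The third-order term.}
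Its coefficients are those of $\nabla F(\mathcal O^0)\cdot\mathcal L(V^3)$, up to $O(\omega^2)$. The matrix $V^3$ has zero diagonal blocks. Up to exchanging $i$ and $j$, we therefore need the expectation of $\nabla F(\mathcal O^0)$ times an entry of
\[
R_{ij}\qquad\text{or}\qquad L\,(e_i^*RB)\otimes(B^*Re_j).
\]
Apply \eqref{schur} to $R$ at the index $i$. Up to $O(\omega^2)$, these two quantities equal
\[
\tilde{\mathbf p}e_j\qquad\text{and}\qquad L\,(\tilde{\mathbf p}B)\otimes(B^*R'e_j).
\]
Both have mean zero with respect to the $i$th block rows of $H^0$ and $B$.

Let $\mathcal O'$ be $\mathcal O$ computed from $R'$. It is independent of these rows. We have $\Tr R-\Tr R'=-\partial_z\log\det R_{ii}$ and $B^*(R-R')B=B^*Re_iR_{ii}^{-1}e_i^*RB$. Hence $\mathcal O^0-\mathcal O'=O(\omega)$. The expectations in question are thus $O(\E\omega^2)$.

The third-order term is therefore $\lesssim N^{-3/2}N^{-2/3}$. Summing over all pairs gives a total error $\lesssim N^{-1/6}$.

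\textbf{Step 4: Diagonal and border.}
For a diagonal entry, take $U=e_i$ and expand \eqref{taylor} to first order only. The error is $CN^{-1}\E\omega$ per entry, and so $\lesssim N^{-1/3}$ in total.

Finally, condition on $H$ and replace $B$. The sum $L\sum_iB_i^*G_{ii}B_i$ differs from its Gaussian conditional mean by $\lesssim N^{-1/6}$ in root mean square, so we may replace it by that mean. The sum $L\sum_{i\ne j}B_i^*G_{ij}B_j$ is affine in the real coordinates of each $B_i$. As in the proof of \eqref{omega}, the coefficients have fourth moments $\lesssim1$. By a second-order Taylor expansion, replacing one $B_i$ costs $\lesssim N^{-3/2}$. The total is $\lesssim N^{-1/2}$, and the proof is complete.
\end{proof}

\subsection{Spiked case}

\begin{proof}[Proof of Theorem \ref{spiked}]
Define $\widehat\xi_j^N$ from $\widehat X/\sqrt N$ in the same way as $\xi_j^N$. Let $n_-$ count negative eigenvalues. The inertia formula for Schur complements gives, for $x>-2L^2$ different from all $\xi_j^N$,
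\begin{multline}\label{count}
\#\{j:\widehat\xi^N_j>x\}=\#\{j:\xi_j^N>x\}\\
+n_-\Big(\frac x{2L}+\frac L2(2-\mathbf v)-\frac1{\sqrt{2L}}\begin{bmatrix}0&A\\A^*&0\end{bmatrix}-W_N(x)\Big).
\end{multline}
By Proposition \ref{compare} and Skorokhod's theorem, we may assume almost sure convergence of $A/\sqrt{2L}$, of all $\xi_j^N$, and of $W_N$ on a countable dense subset of the upper half-plane containing $i$. The limit $\Gamma$ is independent of $(\xi,W)$. By \eqref{herg} and Vitali's theorem, $W_N$ converges locally uniformly on the connected set $\C\setminus\{\xi_j\}$. Let
\[
\Theta(x)=\Big(\diag(\theta)-\begin{bmatrix}0&\Gamma\\ \Gamma^*&0\end{bmatrix}-W(x)\Big)_{\mathcal J\times\mathcal J},\qquad\mathcal J=\{k:\theta_k<\infty\}.
\]
For $k\in\mathcal J$ we have $v_k\to2$. For $x\ge\xi_1+1$, \eqref{herg} gives $\|W(x)-W(x+i)\|\le2\|\im W(x+i)\|$. By Proposition \ref{gauss}, $\Theta(x)/\sqrt x\to1$ in probability. So almost surely $\Theta(x)>0$ for some $x>\xi_1$, and the zeros of $\det\Theta$ are isolated.

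Inside $n_-$ in \eqref{count}, the diagonal entries outside $\mathcal J$ tend to $+\infty$ and all other entries converge. Hence, for all $x$ outside a countable set,
\begin{equation}\label{countlim}
\#\{j:\widehat\xi_j^N>x\}\longrightarrow\#\{j:\xi_j>x\}+n_-(\Theta(x)).
\end{equation}
The right side vanishes for some $x$ and tends to infinity as $x\to-\infty$. So each $\widehat\xi_j^N$ has a finite limit. The block $W_{\mathcal J\times\mathcal J}$ involves only the columns of $B$ indexed by $\mathcal J$, which gives the stated dependence on the parameters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LWcor}]
Under \eqref{spk} the pairs are independent. With $\sigma_i=1$ for $i>n$, we have for $i\ne j$
\begin{equation}\label{cov}
\E|\widehat X_{ij}|^2=\frac{(1-\tau^2)\sigma_i}{\sigma_i\sigma_j-\tau^2},\qquad\E\widehat X_{ij}\widehat X_{ji}=\frac{(1-\tau^2)\tau}{\sigma_i\sigma_j-\tau^2}.
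\end{equation}
For $i=j$ both formulas hold if $\beta=2$, while for $\beta=1$ the variance is their sum. Thus
\[
v_{n+k}=\frac{1-\tau^2}{\sigma_k-\tau^2},\qquad v_k=\sigma_kv_{n+k},\qquad\varrho_k=\tau v_{n+k}.
\]
For $k>n_0$ both variances are at most $1$, so $\theta_k=\theta_{n+k}=\infty$. For $k\le n_0$ we find $\theta_{n+k}=p_k$ and $\theta_k=p_k+2\kappa$.

In both cases $(1-\tau)^2\le C(\sigma_k-\tau)$ for all $k$, so $\E|A_{kl}|^2\le C/(1-\tau)=O(L)$. Every subsequence therefore has a further subsequence to which Theorem \ref{spiked} applies. It remains to check that the limit is always the same.

In case (i), for $k\le n_0$ we have $\varrho_k\to2$ and $\sigma_k-\tau\sim2\kappa\pi_k/L^2$. By \eqref{cov}, $(\Gamma_{kl})_{k,l\le n_0}$ is a Hermitian Gaussian matrix with independent upper entries. Their variances are $1/(\pi_k+\pi_l)$, doubled on the diagonal if $\beta=1$. So the limit depends only on $\beta,\kappa,\pi$.

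In case (ii), $\theta_k=\infty$ for all $k\le n$, so neither $\varrho_k$ nor $\Gamma$ enters. The limit depends only on $\beta$ and $p$, and can be computed at $\tau=0$.
\end{proof}

\section{Miscellany}\label{secM}

\subsection{Crossovers}

\begin{proof}[Proof of Theorem \ref{limit}]
Existence, uniqueness and \eqref{formula} are in Proposition \ref{gauss}.

(i) Let $\kappa_j\to\kappa$. Choose increasing sizes $N_j$ and parameters $\tau_{N_j}$ of sign $\varsigma$ such that \eqref{kap} holds with limit $\kappa$, and such that the law of $(\xi_l^{N_j})_l$ is within $1/j$ of that of $\Xi^\varsigma_{\beta,\kappa_j}$. Proposition \ref{gauss} along this sequence gives continuity. For $\varsigma=+1$ and $k=1$, the terms of \eqref{formula} with $S\ne\emptyset$ are strictly decreasing in $\kappa$, and the others are constant. So the laws are distinct.

(ii) Take $\tau=0$. Then $X^*X$ is a square Wishart matrix, whose largest eigenvalues, scaled as in \eqref{conv}, converge to the Airy$_\beta$ process \cite{So2}.

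(iii) Take $\tau=1$, so that $X=Y_1$. The points $\xi_j^N$ come from the two edges of $Y_1$, and each edge converges to $2^{2/3}$ times the Airy$_\beta$ process. We only need to prove independence.

Run the proof of Lemma \ref{mom} for the traces $\Tr(\epsilon_lY_1/2\sqrt N)^{p_l}$ with signs $\epsilon_l=\pm1$. There are no colors, both parities of each $\ell_e$ occur, and each edge has an extra factor $(\epsilon_{e'}\epsilon_{e''})^{\ell_e}$. The two parities have the same limit in absolute value, so they cancel if $\epsilon_{e'}\ne\epsilon_{e''}$. Every surviving diagram is thus a disjoint union of a part with positive signs and a part with negative signs.

As in Step 1 of the proof of Proposition \ref{gauss}, the smoothed traces with a given sign converge to linear statistics of the corresponding edge. So the mixed moment measures of the two edges factorize. Both edge processes are dominated by $\nu_\circ$, so the moment bound in Step 2 of that proof applies and gives independence.

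(iv) Take $\beta=1$, $\tau=-1$ and $N$ even. Every eigenvalue of $X^TX$ is double. The $N/2$ distinct values have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_j\lambda_j^{-1/2}e^{-\lambda_j/2}$; see \cite[Chapter 13]{Me}. This is a Laguerre unitary ensemble, for which $(\lambda_j-4N)/(4N^{1/3})$ converges to the Airy$_2$ process \cite[Chapter 7]{Fo}.
\end{proof}

\subsection{Tail conditions}

\begin{proof}[Proof of Corollary \ref{sharp}]
Sufficiency in (i) is Theorem \ref{univ}. In (ii), $|x_{ij}|$ is at most a copy of $|y_1|+CN^{-1/6}|y_2|$, and \eqref{T} is preserved under sums. If $s^3\PP(|y_2|>s)\to0$, then
\[
\PP(N^{-1/6}|y_2|>s)\le CN^{-1/2}s^{-3}\le Cs^{-4}\qquad(s\le\sqrt N),
\]
and $N^{2/3}\E[|y_2|^2;|y_2|>\eps N^{2/3}]\to0$. So \eqref{T} holds.

For necessity, note that $\|X\|$ bounds every entry of $X$ and of $(X\pm X^*)/2$. Suppose that one of the tail conditions fails. Then, along a subsequence, the independent upper entries of one of these three matrices each exceed $3\sqrt N$ in modulus with probability at least $1/(CN^2)$. Hence $\limsup\PP(\lambda_1\ge9N)>0$, which contradicts \eqref{conv}.
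\end{proof}

\subsection{Open questions}
Our results concern convergence in law at the soft edge. The bulk and hard edge parts of \cite[Questions 1 and 2]{LW} are not treated here. We end with two problems at the soft edge.

{\bf Question 1}. Do the real processes $\Xi^\pm_{1,\kappa}$ admit a Fredholm Pfaffian or Painlev\'e description?

{\bf Question 2}. Theorem \ref{spiked} covers $M\times N$ matrices with $M-N$ bounded. What is the crossover when $M-N\to\infty$?

\begin{thebibliography}{99}
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005).
\bibitem{Be} M. Bender, Edge scaling limits for a family of non-Hermitian random matrix ensembles, Probab. Theory Related Fields 147 (2010).
\bibitem{BV} A. Bloemendal and B. Vir\'ag, Limits of spiked random matrices II, Ann. Probab. 44 (2016).
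\bibitem{BGS} A. Bykhovskaya, V. Gorin and S. Sodin, How weak are weak factors? Uniform inference for signal strength in signal plus noise models, preprint (2025).
\bibitem{DY} X. Ding and F. Yang, A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices, Ann. Appl. Probab. 28 (2018).
\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, Adv. Math. 229 (2012).
\bibitem{FS} O. N. Feldheim and S. Sodin, A universality result for the smallest eigenvalues of certain sample covariance matrices, Geom. Funct. Anal. 20 (2010).
\bibitem{Fo} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.
\bibitem{FKN} J. Fronk, T. Kr\"uger and Y. Nemish, Norm convergence rate for multivariate quadratic polynomials of Wigner matrices, arXiv:2308.16778.
\bibitem{FKS} Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Almost Hermitian random matrices: crossover from Wigner--Dyson to Ginibre eigenvalue statistics, Phys. Rev. Lett. 79 (1997).
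\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal, Isotropic self-consistent equations for mean-field random matrices, Probab. Theory Related Fields 171 (2018).
\bibitem{KK} T. Kanazawa and M. Kieburg, GUE-chGUE transition preserving chirality at finite matrix size, arXiv:1804.03985.
\bibitem{LS} J. O. Lee and K. Schnelli, Local law and Tracy--Widom limit for sparse random matrices, Probab. Theory Related Fields 171 (2018).
\bibitem{LY} J. O. Lee and J. Yin, A necessary and sufficient condition for edge universality of Wigner matrices, Duke Math. J. 163 (2014).
\bibitem{LW} D.-Z. Liu and Y. Wang, Singular value statistics for the spiked elliptic Ginibre ensemble, arXiv:1807.02833.
\bibitem{LZ1} D.-Z. Liu and G. Zou, Edge universality for inhomogeneous random matrices, arXiv:2508.17838.
\bibitem{LZ2} D.-Z. Liu and G. Zou, Edge universality for inhomogeneous random matrices II: Markov chain comparison and critical statistics, arXiv:2604.20215.
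\bibitem{Me} M. L. Mehta, Random Matrices, 3rd ed., Elsevier, 2004.
\bibitem{Ok} A. Okounkov, Random matrices and random permutations, Int. Math. Res. Not. (2000), no. 20.
\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994); arXiv:1208.2200.
\bibitem{So} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, Comm. Math. Phys. 207 (1999).
\bibitem{So2} A. Soshnikov, A note on universality of the distribution of the largest eigenvalues in certain sample covariance matrices, J. Stat. Phys. 108 (2002).
\end{thebibliography}
\end{document}
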